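\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\begin{frontmatter}

\title{Almost Tight Hardness for Redundancy Scheduling on Unreliable Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a batch of $n$ independent unit jobs on $m$ unreliable servers. In every time step a job may be replicated on several servers, and each replica fails with a probability that depends on the job and the server. Minimizing the expected makespan in this model is known as multiprocessor scheduling under uncertainty. An $O(\log\log\min\{m,n\})$-approximation has been available since 2008, and it has remained open whether an adaptive policy can achieve a constant ratio in polynomial time. We prove that it cannot, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Moreover, the ratio $O(\log\log n/(\log\log\log n)^3)$ is not achievable unless NP has randomized quasi-polynomial-time algorithms. Under the latter assumption the best possible ratio is therefore $(\log\log n)^{1-o(1)}$. The lower bounds persist under any limit on the number of replicas.
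\end{abstract}

\begin{keyword}
Parallel-server system \sep redundancy \sep stochastic scheduling \sep hardness of approximation
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Replication is a standard remedy against unreliable servers. A job that runs on several servers at once is more likely to finish, but its replicas occupy capacity that other jobs may need. The right balance depends on which jobs have failed so far, so that a good policy has to adapt as the batch is processed. How close to optimal such a policy can be, if it must also be efficiently computable, has been unknown even for jobs without precedence constraints.

\textit{Malewicz}~\cite{Mal} formulates this problem for unit jobs with job- and server-dependent failure probabilities and the expected makespan as objective. He proves that it is NP-hard already for independent jobs, and that the general version, which allows precedence constraints, cannot be approximated within a factor below $5/4$ unless $\mathrm{P}=\mathrm{NP}$. We know of no stronger lower bound in the literature.

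\textit{Lin and Rajaraman}~\cite{LR}, who call the problem multiprocessor scheduling under uncertainty, obtain an $O(\log n)$-approximation for $n$ independent jobs. \textit{Crutchfield et al.}~\cite{CDFKS} reduce the ratio to $O(\log\log\min\{m,n\})$, with $m$ the number of servers. Their policy operates in rounds and doubles the service given to each remaining job from one round to the next. The same doubly logarithmic factor enters their bounds for chains and forests, and they suggest that a fully adaptive policy should be able to remove it. For independent jobs this would give a constant ratio.

Results for neighboring models do not decide the question. In~\cite{GKNS} a constant ratio is achieved for stochastic load balancing on unrelated machines, where each job is assigned once and in advance. In~\cite{MPUZ} it is shown that the optimal expected total completion time of stochastic jobs on identical machines is \#P-hard to compute exactly.

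\textit{Raaijmakers and Borst}~\cite{RB} examine replication from the viewpoint of queueing stability. They track the total time that the replicas invest in a job, weighted by the server speeds. For New-Better-than-Used distributions this aggregate is stochastically at least the requirement of a single replica, however the start times are staggered. Setting it against the available capacity then limits what any replication scheme can achieve. For exponential requirements the comparison is an equality, which also underlies the `log mass' of~\cite{CDFKS}.

In this paper we prove a computational lower bound. We show that independent jobs admit no constant ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and no ratio
\[
O\!\left(\frac{\log\log n}{(\log\log\log n)^3}\right)
\]
unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log n)})$. Our instances have $n\le m\le 2n$, so the guarantee of~\cite{CDFKS} is optimal up to a power of $\log\log\log n$.

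The instances are derived from a hypergraph and have $k$ levels of shared servers. Higher levels are more reliable but have far fewer servers, so that they only become useful after the lower levels have completed most jobs. Among the jobs that fail there are small clusters which compete for a few servers of the next level. A balanced coloring of the hypergraph lets the members of a cluster arrive at different times, and the levels can be pipelined in $O(k\log k)$ steps. If the hypergraph is not $k$-colorable, each level costs $k/4$ steps. Service is counted level by level: the lower levels offer too little weighted service to clear all clusters, and the other levels offer too few server steps.

Several further ingredients have known origins. Coloring is reduced to shop scheduling in~\cite{MS}. Layers with ever fewer and faster machines are used in~\cite{BN,DKRSTZ} for deterministic jobs with precedence constraints, and the recent work~\cite{GRT} proves inapproximability for unit jobs with precedence constraints and prescribed machines. We claim no novelty for the layered scheme as such. Our task is to produce its effect without any precedence constraints, from independent failures alone. The hardness of balanced hypergraph coloring goes back to~\cite{GL,San}, and we prove a variant with the parameters that we need. Adaptive policies are handled with the container idea of~\cite{BMS,ST}, in a self-contained form that resembles weak regularity~\cite{FK}. Apart from standard inequalities, we rely only on the graphs of~\cite{LU} and the hardness of Label Cover~\cite{ALMSS,Raz}.

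Section~\ref{sec:model} describes the model and collects some tools. In Section~\ref{sec:level} we design a single level of servers and assemble the full instance. Sections~\ref{sec:yes} and~\ref{sec:no} bound its makespan from above and from below, respectively, and Section~\ref{sec:main} derives the main theorem. Some remaining questions are listed in Section~\ref{sec:conclusion}.

\section{Model description and preliminary results}
\label{sec:model}

There are $n$ jobs, all present at time zero, and $m$ servers. Time proceeds in unit steps. In each step every server is assigned to at most one unfinished job, and several servers may be assigned to the same job. An attempt of server $i$ on job $j$ fails with a known rational probability $f_{ij}$, independently of all other attempts. A job finishes in the first step in which one of its attempts succeeds. Server $i$ is \emph{compatible} with job $j$ if $f_{ij}<1$, and every job has a compatible server. We call
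\[
r_{ij}=-\ln f_{ij}
\]
the \emph{speed} of server $i$ for job $j$. All speeds in our instances are finite.

A \emph{policy} chooses the assignments from the observed history, possibly at random. The \emph{makespan} is the number of steps until all jobs have finished, and $\OPT$ is the least expected makespan of any policy. A \emph{$\rho$-approximation algorithm} is a possibly randomized algorithm that computes each assignment in time polynomial in the size of the instance and the history, and whose expected makespan is at most $\rho\cdot\OPT$. We write $[k]=\{1,\dots,k\}$, and $\log$ has base two.

\subsection{Preliminaries}

The first lemma expresses that replication and timing affect a job only through its aggregate weighted service. It is the exponential case of the comparison in~\cite{RB}, and coincides with the reformulation in~\cite{CDFKS}.

\begin{lemma}
\label{lem:service}
Fix a policy and condition on the history up to some step. Let $T_{ij}$ count the later steps that server $i$ has spent on job $j$. The future evolution can be generated by giving the unfinished jobs independent unit-mean exponential requirements $S_j$, hidden from the policy, and finishing job $j$ in the first step at the end of which $\sum_i r_{ij}T_{ij}\ge S_j$.
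\end{lemma}

\begin{proof}
Given the observations in the latter process, the residual requirements of the unfinished jobs are independent unit-mean exponentials, by the memoryless property. A job assigned to a set $J$ of servers therefore survives the next step with probability $\exp(-\sum_{i\in J}r_{ij})=\prod_{i\in J}f_{ij}$, independently of the other jobs.
\end{proof}

We use the Chernoff bound in the following form. If $X$ is a sum of independent indicators and $\E[X]\ge\lambda$, then
\begin{equation}
\label{eq:chernoff}
\Prob(X\le\lambda/2)\le\exp(-\lambda/8).
\end{equation}

\begin{definition}
A \emph{$k$-ary hypergraph} $H=(V,E)$ has a finite vertex set $V$ and a nonempty edge set $E\subseteq V^k$. Entries of an edge may be repeated. A set of vertices is \emph{independent} if no edge has all its entries in that set, and $H$ is \emph{$k$-colorable} if $V$ is a union of $k$ independent sets. A coloring $V\to[k]$ is \emph{$\mu$-balanced} if in every edge at most $\mu$ entries, counted with multiplicity, have any given color.
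\end{definition}

Finally, we need the graphs of Lazebnik and Ustimenko.

\begin{lemma}[\cite{LU}]
\label{lem:LU}
For every prime power $q$ and odd $h\ge3$ there is a bipartite graph of girth at least $h+5$ whose parts $P$ and $L$ are copies of $\F_q^h$, and in which every vertex has exactly one neighbor with any prescribed first coordinate. Adjacency is given by $h-1$ explicit equations, so the graph can be constructed in time polynomial in $q^h$.
\end{lemma}

For a vertex $x$, let $\bar x$ be its first coordinate and $x[z]$ its neighbor with first coordinate $z$. Note that
\begin{equation}
\label{eq:bijection}
(\sigma,z)\mapsto(\sigma[z],\bar\sigma)\quad\text{is a bijection from } L\times\F_q \text{ to } P\times\F_q,
\end{equation}
with inverse $(x,i)\mapsto(x[i],\bar x)$.

\section{Mixing job types creates contention}
\label{sec:level}

In this section we construct a level of servers for $k$ job types. A sparse set of jobs of one type can be served in a single step, see Lemma~\ref{lem:single}. When all types are present, small clusters need more than $k/4$ steps, see Lemma~\ref{lem:pattern}. Throughout,
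\[
k=2^D\ \text{ with } D\ge2,\qquad y=2D,\qquad b=(2y^2)^D .
\]
The number $b$ will be the size of a cluster. It satisfies $b\ge k^3$, $b\ge Dy^2$ and $\log b=O(\log k\log\log k)$.

Fix a graph from Lemma~\ref{lem:LU} with $q\ge4$, and put
\[
\Lambda=P\times P\times\F_q,\qquad W=(P\times P)\sqcup(L\times P)\sqcup(P\times L).
\]
With $(x,x',i)\in\Lambda$ we associate two subsets of $W$,
\[
\Gamma_1(x,x',i)=\{(x,x'),(x[i],x')\},\qquad
\Gamma_2(x,x',i)=\{(x,x'),(x,x'[i])\}.
\]
For $u=1,2$, the map $\Gamma_u$ is a bijection from $\Lambda$ to the edge set of a graph $G_u$ on $W$. Apart from isolated vertices, $G_u$ consists of disjoint copies of the graph of Lemma~\ref{lem:LU}. Hence it has maximum degree $q$ and girth larger than $h$.

We now take $D$-fold products. The set of \emph{types} is $U=\{1,2\}^D$, and the set of \emph{locations} is $\Omega=\Lambda^D$. Write $n=|\Omega|=q^{(2h+1)D}$, and let $\nu$ be the uniform probability measure on $\Omega$. For $u\in U$ and $\omega\in\Omega$ define
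\[
\Gamma_u(\omega)=\Gamma_{u_1}(\omega_1)\times\dots\times\Gamma_{u_D}(\omega_D)\subseteq W^D .
\]
This will be the set of servers compatible with a type-$u$ job at location $\omega$. We have
\begin{equation}
\label{eq:sizes}
|U|=|\Gamma_u(\omega)|=k,\qquad |W^D|=(3/q)^Dn\le 3n/q .
\end{equation}
Call two distinct locations \emph{$u$-adjacent} if their sets $\Gamma_u$ intersect, and define $u$-connected sets accordingly.

\begin{lemma}
\label{lem:single}
Fix a type $u$.
\begin{enumerate}
\item[(a)] Each location lies in at most $q^{4Dh}$ $u$-connected sets of size $h$.
\item[(b)] If $B\subseteq\Omega$ has no $u$-connected subset of size $h$, then the sets $\Gamma_u(\omega)$, $\omega\in B$, have distinct representatives.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $W^D$ belongs to at most $q^D$ of the sets $\Gamma_u(\omega)$, so a location has at most $kq^D\le q^{2D}$ neighbors. A connected set of size $h$ containing $\omega$ is the vertex set of a walk of length $2(h-1)$ from $\omega$. This gives~(a).

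For (b), different components of $B$ use disjoint parts of $W^D$, so consider one component. It has fewer than $h$ elements. For each $l\in[D]$ the edges $\Gamma_{u_l}(\omega_l)$, with $\omega$ in the component, thus form a forest in $G_{u_l}$. Root its trees and map each edge to its endpoint farther from the root, which is an injective map. Represent $\omega$ by the tuple of the $D$ endpoints so obtained. Distinct locations differ in some coordinate, and their representatives differ in that coordinate.
\end{proof}

We next define a random family of locations, the \emph{pattern}. For a single coordinate, draw $\sigma,\sigma'\in L$ and labels $z_1,\dots,z_y,z'_1,\dots,z'_y\in\F_q$ uniformly and independently. For $\alpha,\beta\in[y]$ set
\begin{equation}
\label{eq:pattern}
Y_{(1,\alpha,\beta)}=(\sigma[z_\alpha],\sigma'[z'_\beta],\bar\sigma),\qquad
Y_{(2,\alpha,\beta)}=(\sigma[z_\alpha],\sigma'[z'_\beta],\bar\sigma').
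\end{equation}
Take $D$ independent copies $Y^1,\dots,Y^D$ of this family. Let $I=(\{1,2\}\times[y]\times[y])^D$, so that $|I|=b$. For $s\in I$ put $Y_s=(Y^1_{s_1},\dots,Y^D_{s_D})\in\Omega$, and let the type $u(s)$ consist of the first entries of $s_1,\dots,s_D$. The pattern $(Y_s)_{s\in I}$ is \emph{proper} if in every copy the labels $z_\alpha$ are distinct and the labels $z'_\beta$ are distinct.

\begin{example}
\label{ex:grid}
Consider one coordinate with distinct labels. The servers $(\sigma[z_\alpha],\sigma'[z'_\beta])$ form a $y\times y$ grid, with one job of each type at every grid point. The second server of a type-1 job is $(\sigma,\sigma'[z'_\beta])$, which is common to its column. The second server of a type-2 job is $(\sigma[z_\alpha],\sigma')$, which is common to its row. Either type alone fits in one step, but together there are $2y^2$ jobs on $y^2+2y$ servers. Each coordinate thus almost doubles the load.
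\end{example}

\begin{lemma}
\label{lem:pattern}
The pattern has the following properties.
\begin{enumerate}
\item[(a)] It is proper with probability at least $1-b/q$. If it is proper, the $b$ pairs $(u(s),Y_s)$ are distinct and $|\bigcup_{s}\Gamma_{u(s)}(Y_s)|<3b/k$.
\item[(b)] For every $X\subseteq\Omega$ we have $\Prob(Y_s\in X\text{ for all } s)\ge\nu(X)^b$.
\item[(c)] Each $Y_s$ is uniform on $\Omega$. Moreover, there are a random variable $\xi_s$, independent of $Y_s$ and with at most $q^b$ values, and maps $\Phi_{st}$ such that $Y_t=\Phi_{st}(Y_s,\xi_s)$ for all $t\ne s$. For each fixed $\xi$, the image of $\Phi_{st}(\cdot,\xi)$ has at most $n/q$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two labels that should differ coincide with total probability at most $Dy^2/q\le b/q$. In a proper pattern the first coordinates of the vertices in~\eqref{eq:pattern} identify $\alpha$ and $\beta$, so $(u(s),Y_s)$ identifies $s$. By Example~\ref{ex:grid} the union has at most
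\[
(y^2+2y)^D=y^{2D}(1+1/D)^D<3y^{2D}=3b/k
\]
elements.

(b) We use the classical convexity argument for counting boxes, cf.~\cite{Erd}. Call a family $(R_s)_{s\in J}$ of random elements of a finite set \emph{positive} if $\E[\prod_s\varphi(R_s)]\ge(\E[\varphi(R)])^{|J|}$ for every $\varphi\ge0$, where $R$ is uniform on that set. If $(R_s)_{s\in J}$ and $(R'_t)_{t\in J'}$ are independent positive families, then the family of pairs $(R_s,R'_t)$ is positive. Indeed, applying positivity and Jensen's inequality in turn, twice, gives
\begin{align*}
\E\prod_{s,t}\varphi(R_s,R'_t)
&\ge \E\Big[\Big(\E_R\prod_t\varphi(R,R'_t)\Big)^{|J|}\Big]
\ge\Big(\E\prod_t\varphi(R,R'_t)\Big)^{|J|}\\
&\ge\Big(\E_R\big[(\E_{R'}\varphi(R,R'))^{|J'|}\big]\Big)^{|J|}
\ge\big(\E\,\varphi(R,R')\big)^{|J||J'|},
\end{align*}
where $R$ and $R'$ are uniform and independent of everything else.

Independent uniform variables form a positive family, so the pairs $(z_\alpha,z'_\beta)$ do too. Given $\varphi\ge0$ on $\Lambda$, put
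\[
\psi(\sigma,\sigma',z,z')=\varphi(\sigma[z],\sigma'[z'],\bar\sigma)\,\varphi(\sigma[z],\sigma'[z'],\bar\sigma').
\]
The product of $\varphi$ over the family~\eqref{eq:pattern} equals $\prod_{\alpha,\beta}\psi(\sigma,\sigma',z_\alpha,z'_\beta)$. Conditioning on $\sigma,\sigma'$ and then using Jensen's inequality shows that its expectation is at least $(\E\psi)^{y^2}$. By~\eqref{eq:bijection},
\[
\E\psi=\E_{x,x'}\big[(\E_i\,\varphi(x,x',i))^2\big]\ge(\E\varphi)^2 .
\]
Hence the family~\eqref{eq:pattern} is positive, and so is its $D$-fold product. Applying this to the indicator of $X$ proves~(b).

(c) First consider one coordinate and $s=(1,\alpha,\beta)$; the other type is symmetric. By~\eqref{eq:bijection} we may replace $(\sigma,z_\alpha)$ by $(x,i)=(\sigma[z_\alpha],\bar\sigma)$, and $(\sigma',z'_\beta)$ by $(x',i')=(\sigma'[z'_\beta],\bar\sigma')$. The variables $x,x',i,i'$ and the remaining $2y-2$ labels are independent and uniform, and they determine the whole family. We have $Y_s=(x,x',i)$. Let $\xi_s$ consist of $i'$ and the remaining labels.

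Take $t=(u,\alpha',\beta')\ne s$. If $\alpha'\ne\alpha$, then $\xi_s$ fixes the first coordinate of the first entry of $Y_t$. If $\beta'\ne\beta$, it fixes the first coordinate of the second entry. Otherwise $u=2$, and it fixes the third entry. In each case $Y_t$ is confined to a fraction $1/q$ of $\Lambda$.

For the full pattern, combine the variables $\xi$ of the $D$ coordinates. This gives $q^{(2y-1)D}\le q^b$ values. An index $t\ne s$ differs from $s$ in some coordinate, which confines $Y_t$ to a fraction $1/q$ of $\Omega$.
\end{proof}

\subsection{The scheduling instance}
\label{sec:instance}

Let $H=(V,E)$ be a $k$-ary hypergraph, and index the entries of each edge by $U$. A \emph{position} is a pair $p=(e,u)\in E\times U$, and its vertex is $e_u$. A \emph{route} is a sequence of $k$ positions that all have the same vertex. Let $N$ be the least power of two that is at least $64b$ and at least the number of routes. There are then at most $N$ positions and at most $N$ edges. Define
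\begin{equation}
\label{eq:parameters}
a=6b^2+1,\qquad \eps_1=N^{-2},\qquad q_g=\eps_g^{-a},\qquad \eps_{g+1}=q_g^{-a}\qquad(g\ge1).
\end{equation}
Thus $q_{g+1}=q_g^{a^2}$, and every $q_g$ is a power of two. We will repeatedly use that
\begin{equation}
\label{eq:slack}
1/\eps_g\ge N^2,\qquad N\ge64b,\qquad b\ge k^3 .
\end{equation}

For $g\in[k]$ define $h_g$ by $2h_g+1=3a^{2(k+1-g)}$. Since $a^2\equiv1\pmod4$, the number $h_g$ is odd and at least three. Carry out the above construction with $(q,h)=(q_g,h_g)$, and denote the results by $W_g$ and $\Gamma^g_u$. The number of locations,
\begin{equation}
\label{eq:n}
n=q_g^{(2h_g+1)D}=q_{k+1}^{3D},
\end{equation}
does not depend on $g$. We identify the $k$ sets of locations with one set $\Omega$, in any fixed way.

There is one job for each $\omega\in\Omega$. The jobs independently draw routes $(p_1(\omega),\dots,p_k(\omega))$, each by mapping $\log N$ random bits onto the set of routes. Every route thus has probability at least $1/N$. The routes are part of the instance and are known to the policy.

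The servers are arranged in levels $0,\dots,k$.
\begin{itemize}
\item Level $0$ has one private server for each job, compatible with that job only.
\item Level $g\in[k]$ has the server set $E\times W_g^D$. A job $\omega$ with $p_g(\omega)=(e,u)$ is compatible with the $k$ servers in $\{e\}\times\Gamma^g_u(\omega)$.
\end{itemize}
On a compatible server of level $g\in\{0,\dots,k\}$ the failure probability is $q_{g+1}^{-10D}$. All other failure probabilities equal one.

By~\eqref{eq:sizes}, level $g\ge1$ has at most $3Nn/q_g$ servers. Hence $n\le m\le2n$. There are at most $(k|V|^k)^k$ routes, and $\log n=6Da^{2k+1}\log N$. For $|V|\ge2$ it follows that
\begin{equation}
\label{eq:instancesize}
\log n\le \exp\big(O(k\log k\log\log k)\big)\cdot\log|V| .
\end{equation}
The instance can be constructed in time polynomial in $n$ and the size of $H$.

\section{No replication is needed for balanced hypergraphs}
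\label{sec:yes}

In this section we turn a balanced coloring into a fast policy. The colors determine when the jobs enter a pipeline through the levels.

\begin{theorem}
\label{thm:yes}
If $H$ has a $\mu$-balanced coloring, then for every choice of the routes there is a policy with expected makespan at most $4k\mu$ that never assigns two servers to a job in the same step.
\end{theorem}

\begin{proof}
Give each job the color of the vertex of its route. We describe a cycle of $1+(2k-1)\mu\le2k\mu$ steps, which is repeated until all jobs have finished.

In the first step every unfinished job runs on its private server. Then follow $2k-1$ rounds of $\mu$ steps each. For $c,g\in[k]$, level $g$ serves the jobs of color $c$ in round $c+g-1$. For each edge $e$, at most $\mu$ positions $(e,u)$ have a vertex of color $c$, and we reserve a different step of this round for each of them. In the step for $(e,u)$, the unfinished jobs with $p_g(\omega)=(e,u)$ are matched to distinct compatible servers of level $g$. If no such matching exists, they are skipped. Different levels and different edges use disjoint servers, so these assignments do not conflict. Each job visits the levels in increasing order, with at most one attempt per level.

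Since a job has the same failure probability on all its compatible servers of a level, we may draw the outcomes for a cycle in advance. For $g\in[k+1]$, let $B_g$ be the set of jobs whose attempt at level $g-1$ would fail. Each job lies in $B_g$ independently with probability $q_g^{-10D}$.

Call level $g\in[k]$ \emph{blocked} if, for some position $(e,u)$, the set $\{\omega\in B_g:p_g(\omega)=(e,u)\}$ has a subset of size $h_g$ that is $u$-connected at level $g$. Any member of such a subset determines $u$. By Lemma~\ref{lem:single}(a) and the inequality $n\le q_g^{3Dh_g}$, the level is blocked with probability at most
\[
n\,q_g^{4Dh_g}\,q_g^{-10Dh_g}\le1/n .
\]
Also $\Prob(B_{k+1}\ne\emptyset)\le nq_{k+1}^{-10D}\le1/n$ by~\eqref{eq:n}. So with probability at least $1-(k+1)/n\ge1/2$, no level is blocked and $B_{k+1}$ is empty.

On this event, induction on $g$ shows that every job that is unfinished at its turn on level $g$ belongs to $B_g$, and is then served by Lemma~\ref{lem:single}(b). No job survives level $k$. The expected number of cycles is therefore at most two.
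\end{proof}

\section{Every policy is slow for non-colorable hypergraphs}
\label{sec:no}

In this section we prove that more than $k^2/4$ steps are needed when $H$ is not $k$-colorable, see Theorem~\ref{thm:no}. The plan is to split these steps into $k$ phases. A set of jobs can be almost cleared in phase $g$ only if it contains few clusters of level $g$. Such a set is almost covered by a container, which at a typical location corresponds to an independent set of $H$. Finishing all jobs in $k$ phases would then yield a $k$-coloring. The number of containers has to be small, because the policy may choose what to clear after seeing which attempts fail.

\begin{definition}
A \emph{level-$g$ cluster} is a set of jobs $\{Y_s:s\in I\}$, where $(Y_s)$ is a proper outcome of the level-$g$ pattern and, for some edge $e$, we have $p_g(Y_s)=(e,u(s))$ for all $s$.
\end{definition}

By Lemma~\ref{lem:pattern}(a), a level-$g$ cluster has exactly $b$ jobs, and fewer than $3b/k$ servers of level $g$ are compatible with at least one of them.

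\begin{definition}
A \emph{level-$g$ container} is a family $C=(C_p)$ of subsets of $\Omega$, indexed by the positions, for which the set
\[
X(C)=\bigcup_{e\in E}\ \bigcap_{u\in U}C_{(e,u)}
\]
satisfies $\nu(X(C))\le\eps_g$. It \emph{covers} job $\omega$ if $\omega\in C_{p_g(\omega)}$.
\end{definition}

\begin{proposition}
\label{prop:containers}
For each $g\in[k]$ there is a collection $\mathcal C_g$ of level-$g$ containers, not depending on the routes, with $\log|\mathcal C_g|\le\eps_g^2n$ and the following property. For any routes, if a set $A$ of jobs contains fewer than $\eps_g^{5b}n$ disjoint level-$g$ clusters, then some $C\in\mathcal C_g$ covers all but at most $\eps_gn$ jobs of $A$.
\end{proposition}

\begin{proof}
Write $\eps=\eps_g$, $q=q_g$ and $\zeta=\eps^{5b}$. We will obtain $C$ by repeatedly deleting simple sets in which $A$ is sparse.

With the maps of Lemma~\ref{lem:pattern}(c), let $\mathcal Z$ consist of all sets
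\[
\{\omega\in\Omega:\Phi_{st}(\omega,\xi)\in B_t\text{ for all } t\ne s\},
\]
where $s\in I$, $\xi$ is a value of $\xi_s$, and the $B_t$ are arbitrary subsets of $\Omega$. In particular $\emptyset\in\mathcal Z$. Only the intersection of $B_t$ with the image of $\Phi_{st}(\cdot,\xi)$ matters. Since $n\ge q^2$, this gives
\[
|\mathcal Z|\le b\,q^b\,2^{bn/q}\le2^{2bn/q}.
\]
Let $\mathcal C_g$ consist of the level-$g$ containers in which each $\Omega\setminus C_p$ is a union of at most $1/\zeta$ members of $\mathcal Z$. By~\eqref{eq:parameters} and~\eqref{eq:slack},
\[
\log|\mathcal C_g|\le\frac{N}{\zeta}\cdot\frac{2bn}{q}\le\eps^{a-5b-1}n\le\eps^2n .
\]

Now let $A$ be as in the statement, and put $A_p=\{\omega\in A:p_g(\omega)=p\}$. For each position $p$ start with $C_p=\Omega$. As long as some $Z\in\mathcal Z$ violates
\begin{equation}
\label{eq:dense}
\nu(Z\cap C_p\cap A_p)\ge\eps^2\nu(Z\cap C_p)-\zeta,
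\end{equation}
replace $C_p$ by $C_p\setminus Z$. Each deletion removes measure more than $\zeta$, so there are at most $1/\zeta$ deletions. The deleted pieces are disjoint, and $A_p$ occupies at most a fraction $\eps^2$ of each. Hence $\sum_p|A_p\setminus C_p|\le N\eps^2n\le\eps n$. It remains to show that $\nu(X(C))\le\eps$.

Suppose not. Then some edge $e$ satisfies $\nu(\bigcap_uC_{(e,u)})\ge\eps/N\ge\eps^2$. Identify $I$ with $[b]$, and abbreviate $A_s=A_{(e,u(s))}$ and $C_s=C_{(e,u(s))}$. For $s=0,\dots,b$ let
\[
\gamma_s=\Prob\big(Y_t\in C_t\cap A_t\text{ for all } t\le s,\ \ Y_t\in C_t\text{ for all } t>s\big).
\]
Lemma~\ref{lem:pattern}(b) gives $\gamma_0\ge\eps^{2b}$. The events defining $\gamma_{s-1}$ and $\gamma_s$ impose the same conditions on the $Y_t$ with $t\ne s$. Given $\xi_s$, these conditions state that $Y_s$ belongs to a set $Z(\xi_s)\in\mathcal Z$. As $Y_s$ is uniform and independent of $\xi_s$, inequality~\eqref{eq:dense} yields
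\[
\gamma_s=\E\big[\nu(Z(\xi_s)\cap C_s\cap A_s)\big]
\ge\eps^2\,\E\big[\nu(Z(\xi_s)\cap C_s)\big]-\zeta=\eps^2\gamma_{s-1}-\zeta .
\]
Thus $\gamma_b\ge\eps^{4b}-b\zeta$. By Lemma~\ref{lem:pattern}(a), the pattern forms a level-$g$ cluster inside $A$ with probability at least
\[
\eps^{4b}-b\zeta-b/q\ge\eps^{4b}-2b\eps^{5b}\ge\eps^{4b}/2 .
\]

Take a maximal family of disjoint level-$g$ clusters in $A$, say $M$ of them. Every level-$g$ cluster in $A$ meets their union, which has $bM$ elements. Since each $Y_s$ is uniform, the pattern meets this union with probability at most $b^2M/n$. Therefore $M\ge\eps^{4b}n/(2b^2)\ge\eps^{5b}n$, contrary to the assumption on $A$.
\end{proof}

For $g\in[k]$ and a tuple in $\mathcal C_g\times\dots\times\mathcal C_k$, consider the set of jobs that no container of the tuple covers. Let $\mathcal Q_g$ be the collection of all these sets, and put $\mathcal Q_{k+1}=\{\Omega\}$. Since $\sum_{l\ge g}\eps_l^2\le\eps_g$, we have
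\begin{equation}
\label{eq:count}
|\mathcal Q_g|\le\prod_{l=g}^k|\mathcal C_l|\le2^{\eps_gn},\qquad g\in[k+1].
\end{equation}
The next lemma is the only place where the colorability of $H$ enters.

\begin{lemma}
\label{lem:routes}
If $H$ is not $k$-colorable, then with probability at least $0.99$ over the routes, every $Q\in\mathcal Q_1$ has more than $\eps_1n$ jobs.
\end{lemma}

\begin{proof}
Fix $(C^1,\dots,C^k)\in\mathcal C_1\times\dots\times\mathcal C_k$ before the routes are drawn. As $\sum_g\eps_g\le1/2$, at least $n/2$ locations lie outside all the sets $X(C^g)$. Let $\omega$ be such a location, and put
\[
V_g=\{v\in V:\omega\in C^g_p\text{ for every position } p\text{ with vertex } v\}.
\]
Each $V_g$ is independent, because $\omega\notin X(C^g)$. Some vertex $v$ therefore lies in none of them. For each $g$ choose a position $p_g$ with vertex $v$ and $\omega\notin C^g_{p_g}$. These positions form a route, and job $\omega$ is uncovered if it draws this route.

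The number of uncovered jobs is thus a sum of independent indicators with mean at least $n/(2N)$. By~\eqref{eq:chernoff} it exceeds $n/(4N)\ge\eps_1n$, except with probability $\exp(-n/(16N))$. By~\eqref{eq:count}, the probability that this fails for some tuple is at most
\[
2^{n/N^2}\exp(-n/(16N))\le\exp(-n/(32N))\le0.01 .\qedhere
\]
\end{proof}

We proceed with the dynamics. Fix the routes and an arbitrary policy. \emph{Phase} $g\in[k]$ consists of the steps $(g-1)k/4+1,\dots,gk/4$. For $g\in[k+1]$, let $A^g$ be the set of jobs that are unfinished after $(g-1)k/4$ steps, so that $A^1=\Omega$.

\begin{proposition}
\label{prop:phase}
For each $g\in[k]$, the following holds with probability at least $1-\exp(-N)$. For every $Q\in\mathcal Q_{g+1}$ such that $A^g\cap Q$ contains at least $\eps_g^{5b}n$ disjoint level-$g$ clusters, we have $|A^{g+1}\cap Q|>\eps_{g+1}n$.
\end{proposition}

\begin{proof}
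Condition on the history before phase $g$, and generate the phase from requirements $S_j$ as in Lemma~\ref{lem:service}. We account separately for the levels below $g$, the levels above $g$, and level $g$ itself.

A job has at most $k$ compatible servers on each level $l$, with speed $10D\ln q_{l+1}$. However it is replicated, the aggregate weighted service that it receives during the phase from the levels $0,\dots,g-1$ is at most
\begin{equation}
\label{eq:aggregate}
\frac k4\cdot k\cdot10D\sum_{l=1}^{g}\ln q_l\le5k^2D\ln q_g\le5b\ln q_g .
\end{equation}
Call a cluster in $A^g$ \emph{resistant} if all its jobs have $S_j>5b\ln q_g$. This has probability $q_g^{-5b^2}$, independently for disjoint clusters, and does not involve the decisions made during the phase.

For each $Q$ as in the statement, fix a family of at least $\eps_g^{5b}n$ disjoint level-$g$ clusters in $A^g\cap Q$, before the requirements are drawn. The expected number of resistant clusters in this family is at least
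\[
\eps_g^{5b}q_g^{-5b^2}n\ge q_g^{-5b^2-1}n=q_g^{b^2}\eps_{g+1}n\ge16\eps_{g+1}n .
\]
By~\eqref{eq:chernoff} and~\eqref{eq:count}, each of these families has more than $8\eps_{g+1}n$ resistant clusters, except with total probability
\[
2^{\eps_{g+1}n}\exp(-2\eps_{g+1}n)\le\exp(-\eps_{g+1}n)\le\exp(-N).
\]
The last inequality uses $\eps_{g+1}n\ge n/q_{k+1}\ge N$. Assume from now on that this exceptional event does not occur, and consider one family.

The levels above $g$ have at most $6Nn/q_{g+1}$ servers in total. By~\eqref{eq:slack}, the number of jobs they serve during the phase is at most
\[
\frac k4\cdot\frac{6Nn}{q_{g+1}}\le N^2\eps_{g+1}^an\le\eps_{g+1}n .
\]
So more than $7\eps_{g+1}n$ resistant clusters of the family receive no service from these levels.

Such a cluster has $b$ jobs and fewer than $3b/k$ compatible servers on level $g$. In $k/4$ steps these servers reach fewer than $b$ jobs. Hence some job of the cluster is served only by levels below $g$, if at all. By~\eqref{eq:aggregate} its aggregate weighted service stays below its requirement, and it belongs to $A^{g+1}\cap Q$. The clusters are disjoint, so $|A^{g+1}\cap Q|>7\eps_{g+1}n$.
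\end{proof}

\begin{theorem}
\label{thm:no}
If $H$ is not $k$-colorable, then with probability at least $0.99$ over the routes the instance has the following property. Under every policy, with arbitrary replication, the makespan exceeds $k^2/4$ with probability at least $0.99$. In particular $\OPT\ge k^2/5$.
\end{theorem}

\begin{proof}
Fix routes for which the conclusion of Lemma~\ref{lem:routes} holds, and fix a policy. With probability at least $1-k\exp(-N)\ge0.99$, the conclusion of Proposition~\ref{prop:phase} holds for all $g\in[k]$. Suppose that on this event $A^{k+1}=\emptyset$. We find sets $Q_g\in\mathcal Q_g$ with
\begin{equation}
\label{eq:backward}
|A^g\cap Q_g|\le\eps_gn
\end{equation}
by backward induction, starting from $Q_{k+1}=\Omega$.

Given $Q_{g+1}$, Proposition~\ref{prop:phase} shows that $A^g\cap Q_{g+1}$ contains fewer than $\eps_g^{5b}n$ disjoint level-$g$ clusters. By Proposition~\ref{prop:containers}, some $C\in\mathcal C_g$ covers all but at most $\eps_gn$ of its jobs. Let $Q_g$ be the set of jobs in $Q_{g+1}$ that $C$ does not cover. Then $Q_g\in\mathcal Q_g$, and~\eqref{eq:backward} holds.

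Since $A^1=\Omega$, we arrive at $|Q_1|\le\eps_1n$, which contradicts Lemma~\ref{lem:routes}.
\end{proof}

\section{The doubly logarithmic ratio is almost best possible}
\label{sec:main}

In this section we combine Theorems~\ref{thm:yes} and~\ref{thm:no} into the main result, Theorem~\ref{thm:main}. We first show that it is hard to tell which of them applies.

A Label Cover instance consists of a bipartite graph without isolated vertices, label sets $\Sigma$ and $\Sigma'$ for its left and right vertices, and a map $\pi_{xw}:\Sigma\to\Sigma'$ for each edge $xw$. A labeling satisfies $xw$ if $\pi_{xw}$ sends the label of $x$ to the label of $w$. The PCP theorem and parallel repetition give the following.

\begin{lemma}[\cite{ALMSS,Raz}]
\label{lem:LC}
For every $0<\delta<1/2$, a 3-SAT formula of size $n_0$ can be transformed in time $n_0^{O(\log(1/\delta))}$ into a Label Cover instance with $|\Sigma|,|\Sigma'|\le\delta^{-O(1)}$, with the following properties. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a fraction $\delta$ of the edges.
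\end{lemma}

The next reduction uses long codes with balanced tuples as edges, as in~\cite{GL,San}. We include a proof because we need the size of an edge to be equal to the number of colors, with $\mu$ only logarithmic in that number.

\begin{proposition}
\label{prop:coloring}
For every $k\ge4$, a 3-SAT formula of size $n_0$ can be transformed in time $n_0^{k^{O(1)}}$ into a $k$-ary hypergraph $H$ and an integer $\mu=O(\log k)$, with the following properties. If the formula is satisfiable, $H$ has a $\mu$-balanced coloring. Otherwise $H$ is not $k$-colorable.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:LC} with $\delta=k^{-5}$, and put $\mu=\lceil\log(k|\Sigma|)\rceil+4$. The vertices of $H$ are the pairs $(w,\varphi)$, with $w$ a right vertex and $\varphi:\Sigma'\to[k]$. A tuple $((w_1,\varphi_1),\dots,(w_k,\varphi_k))$ is an edge if the $w_i$ have a common neighbor $x$ such that
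\begin{equation}
\label{eq:edge}
\big|\{i\in[k]:\varphi_i(\pi_{xw_i}(\alpha))=c\}\big|\le\mu\qquad\text{for all }\alpha\in\Sigma,\ c\in[k].
\end{equation}
The constant functions $\varphi_i\equiv i$ show that there is an edge, and all tuples can be examined in the stated time. If a labeling satisfies all Label Cover edges, color $(w,\varphi)$ by the value of $\varphi$ at the label of $w$. By~\eqref{eq:edge} this coloring is $\mu$-balanced.

Now let the formula be unsatisfiable, and take any coloring $V\to[k]$. We will find a monochromatic edge. For each $w$, let $c_w$ be a most frequent color among the vertices $(w,\varphi)$, and let $\mathcal F_w$ be the set of functions $\varphi$ for which $(w,\varphi)$ has that color. It contains at least a fraction $1/k$ of all functions. For $\varphi$ uniform on $\mathcal F_w$, subadditivity of the entropy $\mathrm{Ent}$, in natural units, gives
\[
\sum_{\beta\in\Sigma'}\big(\ln k-\mathrm{Ent}(\varphi(\beta))\big)\le|\Sigma'|\ln k-\ln|\mathcal F_w|\le\ln k .
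\]
Call $\beta$ \emph{heavy} for $w$ if $\Prob(\varphi(\beta)=c)>2/k$ for some $c$. All summands are nonnegative, and by Pinsker's inequality a heavy label contributes at least $2/k^2$. Hence $w$ has at most $k^3$ heavy labels.

There is a left vertex $x$ such that, for every $\alpha\in\Sigma$, the label $\pi_{xw}(\alpha)$ is heavy for at most a fraction $k^{-2}$ of the neighbors $w$ of $x$. Indeed, otherwise give each left vertex a label violating this property, and give each right vertex a uniformly chosen heavy label if it has one. In expectation this satisfies more than a fraction $k^{-5}$ of the edges, contradicting Lemma~\ref{lem:LC}.

At least a fraction $1/k$ of the neighbors of $x$ have the same value of $c_w$. Independently for $i\in[k]$, draw $w_i$ uniformly from these neighbors and $\varphi_i$ uniformly from $\mathcal F_{w_i}$. The resulting tuple is monochromatic. For fixed $\alpha$ and $c$, the label $\pi_{xw_i}(\alpha)$ is heavy with probability at most $1/k$, so that $\varphi_i(\pi_{xw_i}(\alpha))=c$ has probability at most $3/k$. The count $R$ in~\eqref{eq:edge} thus satisfies $\E[2^R]\le(1+3/k)^k<21$. By Markov's inequality and a union bound, \eqref{eq:edge} fails with probability at most $21k|\Sigma|2^{-\mu-1}<1$. So a monochromatic edge exists.
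\end{proof}

\begin{theorem}
\label{thm:main}
Consider multiprocessor scheduling under uncertainty with $n$ independent jobs and $n\le m\le2n$ servers.
\begin{enumerate}
\item[(i)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no $\rho$-approximation algorithm for any constant $\rho$.
\item[(ii)] Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log n)})$, there is no $\rho$-approximation algorithm with $\rho=O(\log\log n/(\log\log\log n)^3)$.
\end{enumerate}
Both statements also hold for polynomial-time algorithms that only estimate $\OPT$ within a factor $\rho$. They remain true if all policies may assign at most $d$ servers to a job per step, for any $d\ge1$.
\end{theorem}

\begin{proof}
Given a formula of size $n_0$ and a power of two $k\ge4$, apply Proposition~\ref{prop:coloring} and build the instance of Section~\ref{sec:instance}. By~\eqref{eq:instancesize} there is an absolute constant $c_0$ such that both $n$ and the construction time are at most
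\begin{equation}
\label{eq:time}
n_0^{\exp(c_0k\log k\log\log k)} .
\end{equation}
Suppose that an approximation algorithm has ratio
\begin{equation}
\label{eq:gap}
\rho\le\frac{k}{64\mu}
\end{equation}
on this instance. Simulate it for $k^2/4$ steps, and accept if all jobs have finished. All failure probabilities are powers of two, so the simulation is exact.

If the formula is satisfiable, the expected makespan of the algorithm is at most $4k\mu\rho\le k^2/16$ by Theorem~\ref{thm:yes}. By Markov's inequality we accept with probability at least $3/4$. If the formula is unsatisfiable, we accept with probability at most $0.02$ by Theorem~\ref{thm:no}. An estimate in $[\OPT,\rho\cdot\OPT]$ separates the two cases as well: it is at most $k^2/16$ in the first, and with probability at least $0.99$ it is at least $k^2/5$ in the second. A limit $d$ changes nothing, since Theorem~\ref{thm:yes} uses no replication and Theorem~\ref{thm:no} allows any amount.

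For (i), recall that $\mu=O(\log k)$. A sufficiently large constant $k$ satisfies~\eqref{eq:gap}, and~\eqref{eq:time} is then polynomial in $n_0$.

For (ii), put $\ell=\log\log n_0$ and let $k$ be the largest power of two for which the exponent in~\eqref{eq:time} is at most $\log n_0$. The whole procedure takes time $n_0^{O(\log n_0)}$, and
\[
k=\Theta\!\left(\frac{\ell}{\log\ell\,\log\log\ell}\right),\qquad
\frac{k}{64\mu}=\Omega\!\left(\frac{\ell}{(\log\ell)^2\log\log\ell}\right).
\]
On the other hand $\log\log n\le2\ell$, so that $\rho=O(\ell/(\log\ell)^3)$. Hence~\eqref{eq:gap} holds for all sufficiently large $n_0$.
\end{proof}

\begin{remark}
The strength of (ii) comes from the small size of the clusters. Each level multiplies $\log n$ by a polynomial in $b$, so that $k$ levels add $O(k\log b)$ to $\log\log n$. The product construction achieves a load of order $k$ with $\log b=O(\log k\log\log k)$, which allows $k$ to be almost as large as $\log\log n$.
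\end{remark}

\begin{remark}
Independent jobs are a special case of chains, forests and general precedence constraints. Theorem~\ref{thm:main} therefore applies to all these versions of the problem~\cite{Mal,LR,CDFKS}.
\end{remark}

\section{Conclusion and suggestions for further research}
\label{sec:conclusion}

We have shown, under standard complexity assumptions, that full adaptivity cannot remove the doubly logarithmic factor in multiprocessor scheduling under uncertainty. Together with the algorithm of~\cite{CDFKS}, this identifies the best polynomial-time ratio for independent jobs as $(\log\log n)^{1-o(1)}$, provided that $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(n^{O(\log n)})$. In our instances the difficulty lies in choosing the order of the jobs, and replication cannot compensate for a poor order.

A gap of a power of $\log\log\log n$ remains between the two bounds. Our reduction is randomized, through the choice of the routes, and an explicit choice would make the estimation of $\OPT$ within any constant NP-hard in the deterministic sense. The construction also needs failure probabilities as small as an inverse polynomial in $n$. It would be interesting to know whether a constant ratio becomes possible when all failure probabilities are bounded away from zero.

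\begin{thebibliography}{99}

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3):501--555, 1998.

\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij.
Independent sets in hypergraphs.
\emph{Journal of the American Mathematical Society}, 28(3):669--709, 2015.

\bibitem{BN}
A.~Bazzi and A.~Norouzi-Fard.
Towards tight lower bounds for scheduling problems.
In \emph{Proceedings of ESA}, 2015.

\bibitem{CDFKS}
C.~Y. Crutchfield, Z.~Dzunic, J.~T. Fineman, D.~R. Karger, and J.~H. Scott.
Improved approximations for multiprocessor scheduling under uncertainty.
In \emph{Proceedings of SPAA}, pages 246--255, 2008. arXiv:0802.2418.

\bibitem{DKRSTZ}
S.~Davies, J.~Kulkarni, T.~Rothvoss, S.~Sandeep, J.~Tarnawski, and Y.~Zhang.
On the hardness of scheduling with non-uniform communication delays.
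In \emph{Proceedings of SODA}, 2022. arXiv:2105.00111.

\bibitem{Erd}
P.~Erd\H{o}s.
On extremal problems of graphs and generalized graphs.
\emph{Israel Journal of Mathematics}, 2:183--190, 1964.

\bibitem{FK}
A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications.
\emph{Combinatorica}, 19(2):175--220, 1999.

\bibitem{GKNS}
A.~Gupta, A.~Kumar, V.~Nagarajan, and X.~Shen.
Stochastic load balancing on unrelated machines.
arXiv:1904.07271, 2019.

\bibitem{GL}
V.~Guruswami and E.~Lee.
Strong inapproximability results on balanced rainbow-colorable hypergraphs.
\emph{Combinatorica}, 38(3):547--599, 2018.

\bibitem{GRT}
V.~Guruswami, X.~Ren, and S.~Tang.
Inapproximability of unique-machine precedence scheduling for unit-length jobs.
arXiv:2607.26590, 2026.

\bibitem{LU}
F.~Lazebnik and V.~A. Ustimenko.
Explicit construction of graphs with an arbitrary large girth and of large size.
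\emph{Discrete Applied Mathematics}, 60:275--284, 1995.

\bibitem{LR}
G.~Lin and R.~Rajaraman.
Approximation algorithms for multiprocessor scheduling under uncertainty.
In \emph{Proceedings of SPAA}, 2007. arXiv:cs/0703100.

\bibitem{Mal}
G.~Malewicz.
Parallel scheduling of complex dags under uncertainty.
In \emph{Proceedings of SPAA}, 2005.

\bibitem{MS}
M.~Mastrolilli and O.~Svensson.
Hardness of approximating flow and job shop scheduling problems.
\emph{Journal of the ACM}, 58(5), 2011.

\bibitem{MPUZ}
B.~Moseley, K.~Pruhs, M.~Uetz, and R.~Zhou.
Minimizing completion times of stochastic jobs on parallel machines is hard.
arXiv:2601.17425, 2026.

\bibitem{RB}
Y.~Raaijmakers and S.~Borst.
Achievable stability in redundancy systems.
arXiv preprint, August 2020.

\bibitem{Raz}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem{San}
S.~Sandeep.
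Almost optimal inapproximability of multidimensional packing problems.
In \emph{Proceedings of FOCS}, 2021. arXiv:2101.02854.

\bibitem{ST}
D.~Saxton and A.~Thomason.
Hypergraph containers.
\emph{Inventiones Mathematicae}, 201(3):925--992, 2015.

\end{thebibliography}

\end{document}
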